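\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unique continuation for Jacobians]{Unique continuation for Jacobians and algebraic independence of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether unique continuation passes from solutions of a smooth elliptic equation to nonlinear expressions in them, such as Jacobians and determinants. For all Riemannian metrics in dimension $n \geq 3$ outside a set of infinite codimension, we prove that local harmonic functions which are linearly independent modulo constants satisfy no polynomial differential relation, even formally at one point, except for the consequences of the Laplace equation. It follows that every natural polynomial expression in harmonic functions has the strong unique continuation property. The independence theorem also holds for scalar conductivities when $n \geq 2$.

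Furthermore, we prove strong unique continuation for determinants of solutions of a generic connection Laplacian, and unique continuation for the rank of harmonic maps from a generic manifold to any analytic target. An explicit example shows that the exceptional set is non-empty and settles the cases of the determinant problem left open by Ceki\'c.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about unique continuation for nonlinear expressions in solutions of elliptic equations. Let $(M, g)$ be a smooth Riemannian manifold of dimension $n$ and let $u_1, \dotsc, u_m$ solve
\begin{equation}\label{laplace}
\Delta_g u = 0
\end{equation}
on a connected open set. Call a function \emph{flat} at a point if its Taylor series there is zero. Each $u_j$ has the strong unique continuation property (SUCP): if it is flat at one point, it vanishes identically. The problem is to decide whether the same is true of the Jacobian $du_1 \wedge \dotsb \wedge du_m$, of the determinant of a matrix with harmonic entries, or of any other polynomial in the $u_j$ and their derivatives. In the weak version (WUCP), flatness is replaced by vanishing on an open set. For analytic $g$ the answer is yes, but for smooth $g$ these expressions satisfy no evident elliptic equation of their own.

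The question goes back to Sampson \cite{Sam}, who showed that a harmonic map of rank zero or one on an open set has at most that rank everywhere; see also the survey \cite{Kaz}. Jin and Kazdan \cite{JK} found a smooth metric for which this fails in rank two. Ceki\'c \cite[Question 1.1]{Cek} posed the problem for determinants of matrix solutions. He proved the SUCP for $\Delta_g$ on surfaces and gave counterexamples for several other operators. He left open the cases of $\Delta_g$ and of Yang--Mills connection Laplacians for $n \geq 3$, and of planar divergence form operators, expecting negative answers \cite[Theorem 1.2, Remark 2.3]{Cek}.

We first settle these cases by an elementary example.

\begin{prop}\label{example}
Let $n \geq 2$ and let $\gamma = \gamma(x_n) > 0$ be smooth, non-constant and equal to $1$ for $x_n \leq 0$. There is a $2 \times 2$ matrix of solutions of $\dv(\gamma \nabla u) = 0$ on $\mathbb{R}^n$ whose determinant vanishes for $x_n \leq 0$, but not identically. If $n \geq 3$, the same happens for the Jacobian of some $n$ solutions.
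\end{prop}

For $n \geq 3$ these solutions are the harmonic functions of the metric $\gamma^{2/(n-2)} dx^2$. The Yang--Mills case is included, since the trivial connection is Yang--Mills, and larger matrices are obtained by adding an identity block.

Our main results say that all failures of this kind are confined to a set of infinite codimension. We consider three classes of smooth coefficients $\theta$ on $M$, where $g_0$ is an arbitrary fixed smooth metric:
\begin{enumerate}
\item[(a)] Riemannian metrics $g$, with $n \geq 3$ and the equation \eqref{laplace};
\item[(b)] positive functions $\gamma$, with $n \geq 2$ and the equation $\dv_{g_0}(\gamma \nabla u) = 0$;
\item[(c)] unitary connections $A$ on a Hermitian vector bundle $E$ over $(M, g_0)$, with $n \geq 2$ and the equation $d_A^* d_A u = 0$.
\end{enumerate}
The manifold may have a boundary, but all points and open sets are taken in the interior. We fix a countable atlas of the interior, with unitary trivialisations of $E$, and use the topology of $C^\infty$ convergence on compact subsets of $M$.

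\begin{definition}\label{generic}
A property holds for \emph{generic} $\theta$, or \emph{outside a set of infinite codimension}, if for every $s \geq 0$ there is a residual set of smooth families $(\theta_t)_{t \in [0,1]^s}$ all of whose members have the property.
\end{definition}

Taking $s = 0$, such a property holds on a residual, hence dense, set of coefficients.

\subsection{Motivation.} In hybrid inverse problems one recovers a conductivity from interior data by dividing by the Jacobian of several solutions, so one needs to control its zero set. In the plane this is possible under a convexity assumption on the boundary values, whereas for $n \geq 3$ no choice of conclusion stronger than the WUCP can hold for all coefficients and all solutions; see Alessandrini and Nesi \cite{AN} for the planar estimates and a review of the pathologies in higher dimensions.

The order of quantifiers matters here. For solutions specified in advance, one may try to perturb the coefficient until their Jacobian is non-degenerate. We look for a single set of coefficients which works for \emph{all} local solutions at \emph{all} points, as analyticity does.

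\subsection{Unique continuation via algebraic independence.} In a chart, a second order elliptic equation expresses every derivative of $u$ through the derivatives $\partial^\beta u$ with $\beta_n \leq 1$. Our main theorem states that generically there are no further relations. We write $\theta_a$ for the components of $\theta$, that is $g_{ij}$ with $i \leq j$ in class (a) and $\gamma$ in class (b).

\begin{theorem}[Algebraic independence]\label{main}
A generic coefficient in class \textup{(a)} or \textup{(b)} has the following property. Let $p$ be any point in a chart $x$ of the atlas, and let $u_1, \dotsc, u_m$ be any germs of real solutions at $p$ such that $1, u_1, \dotsc, u_m$ are linearly independent. Then the Taylor series at $p$ of the functions
\begin{equation}\label{variables}
x_i, \qquad \partial^\alpha \theta_a, \qquad \partial^\beta u_j \quad (\beta_n \leq 1)
\end{equation}
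are algebraically independent over $\mathbb{R}$.
\end{theorem}

The next two statements hold for all coefficients with this property.

\begin{corollary}\label{jacobian}
Let $u_1, \dotsc, u_m$, $m \leq n$, be solutions on a connected open set $U$, linearly independent modulo constants. Then $du_1 \wedge \dotsb \wedge du_m$ is nowhere flat, and for every compact $K \subset U$ there is $\delta > 0$ with
\[\int_K |du_1 \wedge \dotsb \wedge du_m|^{-\delta} < \infty.\]
Consequently, a map $U \to \mathbb{R}^N$ whose components are solutions has rank $\min(n, d)$ on an open set of full measure, where $d$ is the dimension of the affine hull of its image.
\end{corollary}

\begin{corollary}\label{natural}
In class \textup{(a)}, let $Q$ be a tensor formed from $g$, $g^{-1}$, $\nabla^k \mathrm{Rm}$ and $\nabla^k u_j$, $k \geq 0$, by tensor products, permutations of indices, contractions and linear combinations with constant coefficients. If $u_1, \dotsc, u_m$ are harmonic on a connected open set and $Q$ is flat at one point, then $Q \equiv 0$. If in addition $1, u_1, \dotsc, u_m$ are linearly independent, then $Q$ vanishes for every metric in dimension $n$ and every $m$-tuple of harmonic functions.
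\end{corollary}

For instance, determinants with harmonic entries have the SUCP, and the Hessian determinant of a non-constant harmonic function is nowhere flat. Corollary \ref{jacobian} says more than analyticity does: it fails for the Euclidean metric, as $x_1, x_2, x_1x_2$ show.

Let us describe the proof. The $k$-jets of solutions depend on $O(k^{n-1})$ parameters, while a relation should impose about $k^n/n!$ conditions on the $k$-jet of the coefficient. This count is correct once the linearisation of the relation, a formal pseudodifferential operator, is non-zero. We verify this first for quadratic relations without derivatives. We then show that any minimal relation with zero linearisation produces such a quadratic one.

The comparison of $k^n$ with $k^{n-1}$ is due to Wendl \cite{Wen}, who used it to exclude bilinear relations for Cauchy--Riemann operators (Petri's condition); Doan and Walpuski \cite{DW} developed it further. Greilhuber and Kepplinger \cite{GK} showed that quadratic relations in an eigenspace of $\Delta_g$ occur only in infinite codimension, and Definition \ref{generic} is modelled on theirs. Our quadratic step, Lemma \ref{petri}, is a result of the same type. What we add is the passage to arbitrary differential polynomials. The idea of obtaining quasianalyticity from transcendence appears, for generic functions subject to no equation, in the work of Le Gal \cite{LeG}.

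\subsection{Connections and harmonic maps.} The same count applies to two systems.

\begin{theorem}\label{connections}
A generic connection in class \textup{(c)} has the following property. If $m \leq \rank E$ and $u_1, \dotsc, u_m$ are $\mathbb{C}$-linearly independent solutions on a connected open set, then $u_1 \wedge \dotsb \wedge u_m$ is nowhere flat. In particular, $\det F$ has the SUCP for every square matrix solution of $d_A^* d_A F = 0$.
\end{theorem}

The last theorem extends Sampson's result to all ranks. Its exceptional set does not depend on the target.

\begin{theorem}\label{maps}
A generic metric in class \textup{(a)} has the following property. Let $f: U \to N$ be a smooth harmonic map from a connected open subset of $M$ to any smooth Riemannian manifold without boundary.
\begin{enumerate}
\item[(i)] If $df$ has constant rank $r < n$ near $p$, then $f$ maps a neighbourhood of $p$ onto a totally geodesic submanifold of dimension $r$.
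\item[(ii)] If $N$ is real-analytic and $\rank df \leq r$ on a non-empty open set, then $\rank df \leq r$ on $U$.
\end{enumerate}
\end{theorem}

We do not claim that the good coefficients form an open set, and for curved targets we prove only the weak form of unique continuation.

\subsection{Organisation of the paper.} Section 2 fixes notation and proves Proposition \ref{example}. In Section 3 we set up the formal operator calculus and show that relations with non-zero linearisation are generically absent. Theorem \ref{main} and its corollaries are proved in Section 4, Theorem \ref{connections} in Section 5 and Theorem \ref{maps} in Section 6. Appendix \ref{app} contains the transversality lemma used throughout.

\section{Preliminaries}

\subsection{Unique continuation.} We use Aronszajn's theorem \cite{Aro} in the following form. If a smooth vector-valued function on a connected open subset of a smooth Riemannian manifold locally satisfies $|\Delta u| \leq C(|u| + |du|)$ and is flat at a point, then $u \equiv 0$. Hence, in each of our three classes, linearly independent solutions on a connected open set have linearly independent Taylor series at every point.

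\subsection{Formal solutions.}\label{formal} In a chart, $\theta$ takes values in an open subset of some $\mathbb{R}^b$ and the equation reads $Lu = 0$. Summing over repeated indices, we have
\[L = \partial_i \sigma^{ij} \partial_j, \qquad \sigma = \sqrt{\det g}\, g^{-1} \quad \text{or} \quad \sigma = \gamma \sqrt{\det g_0}\, g_0^{-1}\]
in classes (a) and (b). In class (c),
\[L = \nabla_i \sigma^{ij} \nabla_j, \qquad \nabla_i = \partial_i + A_i, \qquad \sigma = \sqrt{\det g_0}\, g_0^{-1}.\]
We put $q(x, \xi) = \sigma^{ij}\xi_i \xi_j$.

Given $p$, translate the coordinates $x = (x', x_n)$ so that $p = 0$ and replace all functions by their Taylor series. Write $R = \mathbb{R}[[x]]$, $R_{\mathbb{C}} = \mathbb{C}[[x]]$ and $R' = \mathbb{R}[[x']]$, and let $\mathfrak{m}$ be the maximal ideal. The \emph{Cauchy data} of a series is its class modulo $x_n^2$.

Since $\sigma^{nn}(0) > 0$, the coefficient of $x^\beta$ in $Lu = 0$ expresses the coefficient of $x^\beta x_n^2$ in $u$ through coefficients of lower degree, or of the same degree and a lower power of $x_n$. So any Cauchy data determine exactly one formal solution. Its $k$-jet is a smooth function of $p$, of the $k$-jet of $\theta$ at $p$, and of the $k$-jet of the data. The last of these ranges over a space of dimension $O(k^{n-1})$.

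\subsection{The counterexample.}

\begin{proof}[Proof of Proposition \ref{example}]
For $k = 1, 2$, let $a_k(t)$ be the solution of $(\gamma a_k')' = k^2 \gamma a_k$ which equals $e^{kt}$ for $t \leq 0$. Then $a_k, a_k' > 0$ everywhere, and $a_2 = a_1^2$ for $t \leq 0$. If $a_2 = a_1^2$ held on all of $\mathbb{R}$, the two equations would give $(a_1')^2 = a_1^2$. Then $a_1 = e^t$ and $\gamma' = 0$, which is excluded.

With $a_k = a_k(x_n)$, the entries of
\[F = \begin{pmatrix} \frac12 a_2 \sin 2x_1 & a_1 \cos x_1 \\ a_1 \sin x_1 & 1 \end{pmatrix}\]
are solutions, and $\det F = \frac12 (a_2 - a_1^2) \sin 2x_1$. For $n \geq 3$, take the solutions
\[u_1 + iu_2 = a_1 e^{x_2 + i\sqrt2 x_1}, \qquad u_j = x_j \quad (2 < j < n), \qquad u_n = a_2 e^{2x_2} \cos(2\sqrt2 x_1).\]
Their Jacobian is $\pm \sqrt2\, e^{4x_2} a_1^4 (a_2/a_1^2)' \cos(2\sqrt2 x_1)$.
\end{proof}

\section{Formal pseudodifferential operators and unstable relations}

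In this section we show that a relation can be excluded generically as soon as its linearisation is a non-zero operator.

\subsection{The operator calculus.} Let $\Psi^d$ be the set of formal sums
\[T = \sum_{|\alpha| \leq d} t_\alpha(x) \partial^\alpha, \qquad t_\alpha \in R, \quad \alpha \in \mathbb{N}^{n-1} \times \mathbb{Z},\]
where $0 \in \mathbb{N}$ and $|\alpha| = \alpha_1 + \dotsb + \alpha_n$. The symbol of $T$ is $t = \sum t_\alpha \xi^\alpha$, and symbols are multiplied by the rule
\begin{equation}\label{product}
t \circ \tilde{t} = \sum_{\kappa \in \mathbb{N}^n} \frac{1}{\kappa!}\, \partial_\xi^\kappa t\, \partial_x^\kappa \tilde{t}.
\end{equation}
Each power of $\xi$ receives finitely many contributions. This makes $\Psi = \bigcup_d \Psi^d$ the usual ring of formal microdifferential operators (cf.\ \cite[Chapter I]{Sch}), here with coefficients in $R$. It contains the ring $\mathcal{D}$ of differential operators, and the transpose $(t_\alpha \partial^\alpha)^t = (-\partial)^\alpha t_\alpha$ reverses products. We also allow complex and matrix coefficients.

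The symbol $q$ is $\xi_n^2$ times a unit of $R[[\xi'/\xi_n]]$. A Neumann series therefore gives a two-sided inverse
\[G = L^{-1} \in \Psi^{-2}\]
with principal symbol $q^{-1}$, times the identity matrix in class (c). In classes (a) and (b) we have $L^t = L$, so $G^t = G$.

The ring $\Psi$ acts on a formal version of the distributions supported in $x_n \geq 0$. Let $\mathcal{E}$ be the space of formal sums $\sum c_\beta e_\beta$ with constant coefficients, where $\beta \in \mathbb{N}^{n-1} \times \mathbb{Z}$ and $\beta_n$ is bounded below. Set $e_\beta = 0$ if $\beta_i < 0$ for some $i < n$, and define
\[\partial^\alpha e_\beta = e_{\beta - \alpha}, \qquad x_i e_\beta = (\beta_i + 1) e_{\beta + 1_i},\]
where $1_i$ is the $i$-th unit vector. Then $[\partial_i, x_j] = \delta_{ij}$ and $\partial_n$ is invertible, which gives \eqref{product} for monomials. When one or two operators are applied to an element of $\mathcal{E}$, each coefficient of the result involves finitely many monomials, because $\alpha_n \leq d$ and $|\alpha'| \leq d - \alpha_n$ in $\Psi^d$. Thus $\mathcal{E}$ is a $\Psi$-module.

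We identify $R$ with the part $\beta_n \geq 0$ of $\mathcal{E}$ by $x^\beta/\beta! = e_\beta$. The part $\beta_n < 0$ is the space of \emph{layers}
\[\Lambda = \bigoplus_{k < 0} R' e_k, \qquad e_k := e_{(0, k)}.\]
Since $x_n e_{-1} = 0$, it is stable under $\mathcal{D}$, and $\mathcal{E}/\Lambda = R$ with the usual action of $\mathcal{D}$.

An element of $\Psi^d$ lowers $\beta_n$ by at most $d$. So a differential operator of order $d$ acts on $x_n^d R \subset \mathcal{E}$ in the usual way. Also, for $f \in R$, the series $Gf \in x_n^2 R$ is the solution of $Lw = f$ with zero Cauchy data.

\subsection{A rank estimate.} The next lemma holds in any number $n \geq 1$ of variables.

\begin{lemma}\label{ranklemma}
Let $0 \neq T \in \Psi^d$ have real or complex scalar coefficients, and fix $\ell \geq 0$ and $N \geq \max(d, 0)$. On real polynomials $h$ of degree at most $k$ which are divisible by $x_n^N$, the map $h \mapsto Th \bmod \mathfrak{m}^{k - \ell + 1}$ has rank at least $k^n/n! - O(k^{n-1})$ as $k \to \infty$.
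\end{lemma}

\begin{proof}
Write $T = \sum t_{\kappa\alpha} x^\kappa \partial^\alpha$ and $(z)_\kappa = \prod_i z_i (z_i - 1) \dotsm (z_i - \kappa_i + 1)$. By definition of the action,
\[T e_\beta = \sum_\nu c_\nu(\beta) e_{\beta + \nu}, \qquad c_\nu(\beta) = \sum_{\kappa - \alpha = \nu} t_{\kappa \alpha}\, (\beta + \nu)_\kappa.\]
In the last sum $|\kappa| \leq d + |\nu|$, so $c_\nu$ is a polynomial. The polynomials $(z)_\kappa$ are linearly independent, so some $c_\nu$ is non-zero.

Order $\mathbb{Z}^n$ lexicographically by $(|\nu|, \nu_n, \nu_1, \dotsc, \nu_{n-1})$; this order is translation invariant. If $c_\nu \neq 0$, then $|\nu| \geq -d$, $\nu_n \geq -d$ and $\nu_i \leq d + |\nu|$ for $i < n$. Only finitely many such $\nu$ have given $|\nu|$ and $\nu_n$, so there is a least one, which we fix.

Let $C = N + \ell + \sum_i |\nu_i|$, and consider all $\beta$ with $\beta_i \geq C$ for every $i$, $|\beta| \leq k - C$ and $c_\nu(\beta) \neq 0$. The lowest term of $Te_\beta$ is a non-zero multiple of $e_{\beta + \nu}$, of degree at most $k - \ell$. So these series are linearly independent modulo $\mathfrak{m}^{k - \ell + 1}$. There are $k^n/n! - O(k^{n-1})$ of them, since a non-zero polynomial has $O(k^{n-1})$ zeros in $\{0, \dotsc, k\}^n$.
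\end{proof}

\subsection{Unstable relations.} A \emph{relation at $p$} consists of formal solutions $u_1, \dotsc, u_m$ at $p$ and a polynomial $P$, in $x$ and the derivatives of the components of $\theta$ and the $u_j$, such that $P(x, \theta, u) = 0$ as a formal series. We allow $m = 0$ and complex coefficients.

Given $\eta \in R^b$ and $h \in R$, replace $\theta$ by $\theta + \varepsilon h \eta$ and the $u_j$ by the formal solutions of the new equation with the same Cauchy data. We denote the derivative at $\varepsilon = 0$ by a dot.

\begin{definition}
A relation is \emph{unstable} if there are $\eta \in R^b$ and a non-zero scalar $T \in \Psi$ such that $\dot{P} = Th$ for all $h \in x_n^N R$, where $N$ is sufficiently large.
\end{definition}

\begin{prop}\label{nounstable}
In each of the classes \textup{(a)}, \textup{(b)} and \textup{(c)}, a generic coefficient has no unstable relation at any point of any chart of the atlas.
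\end{prop}

\begin{proof}
Fix $s$, a chart, the number $m$, and a bound $\ell$ for the degree of $P$ and for the order of the derivatives in it. For $k \geq \ell$, let $J^k$ be the manifold of $k$-jets of coefficients over the chart. Let $W_k$ be the product of the space of such polynomials $P$ with the space of $k$-jets of Cauchy data for $m$ solutions. Then $\dim W_k = O(k^{n-1})$. By Section \ref{formal},
\[\Phi_k = P(x, \theta, u) \bmod \mathfrak{m}^{k - \ell + 1}\]
is a smooth map from $J^k \times W_k$ to a finite dimensional vector space.

An unstable relation gives a zero of $\Phi_k$ for every $k$. Differentiating in the directions $h\eta$ and using Lemma \ref{ranklemma}, we see that $\rank d\Phi_k \geq k^n/n! - O(k^{n-1})$ at this zero. This exceeds $\dim W_k + n + s$ for large $k$.

Apply Lemma \ref{avoid} to every $\Phi_k$, for every chart, $m$ and $\ell$. The intersection of these countably many residual sets consists of families with no unstable relations. The required size of $k$ may depend on the relation, since all $k$ are used.
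\end{proof}

\section{Algebraic independence for scalar equations}

Throughout this section we work in class (a) or (b), and $H \subset R$ denotes the space of formal solutions at $p$. Note that $1 \in H$.

Multiplying $\theta$ by $c > 0$ multiplies $\sigma$ by $c^\tau$, where $\tau = n/2 - 1 > 0$ in class (a) and $\tau = 1$ in class (b). For $\eta = \theta/\tau$ we thus have $\dot{\sigma} = h\sigma$. If $u \in H$, then
\[L\dot{u} = -\sigma^{ij} \partial_i h\, \partial_j u = \tfrac12 \big(u Lh - L(uh)\big).\]
As $\dot{u}$ has zero Cauchy data, for $h \in x_n^2 R$ we obtain
\begin{equation}\label{variation}
\dot{u} = \tfrac12 (G u L - u) h.
\end{equation}
Here and below, a series within a product of operators acts by multiplication.

We begin with quadratic relations.

\begin{lemma}\label{petri}
If there is no unstable relation at $p$, then the multiplication map $\Sym^2 H \to R$ is injective.
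\end{lemma}

\begin{proof}
Otherwise there are linearly independent $u_0 = 1, u_1, \dotsc, u_m \in H$ and a non-zero symmetric matrix $(c_{ij})$ with $P = \sum c_{ij} u_i u_j = 0$. Formula \eqref{variation}, which is also valid for $u_0$, gives
\[\dot{P} = T_0 L h, \qquad T_0 = \sum c_{ij}\, u_i G u_j.\]
Since $L$ is invertible, it is enough to prove $T_0 \neq 0$.

Consider the series
\[B(x, z) = \sum c_{ij}\, u_i(x) u_j(x + z) = \sum_\kappa b_\kappa(x) \frac{z^\kappa}{\kappa!}, \qquad b_\kappa = \sum c_{ij}\, u_i\, \partial^\kappa u_j.\]
It is non-zero, because $B(x, y - x) = \sum c_{ij} u_i(x) u_j(y)$ and the $u_i$ are independent. Let $b(x, z) \neq 0$ be its homogeneous part of lowest degree $d$ in $z$. The lowest part of the equation $\partial_{z_i} \big(\sigma^{ij}(x + z) \partial_{z_j} B\big) = 0$ is
\begin{equation}\label{harmonicpart}
\sigma^{ij}(x)\, \partial_{z_i} \partial_{z_j} b = 0.
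\end{equation}
By \eqref{product}, $T_0$ lies in $\Psi^{-2-d}$ and its symbol of that order is $b(x, \partial_\xi) q^{-1}$. Expand this by the chain rule. Every term containing a second $\xi$-derivative of $q$ involves the contraction of $b$ with $\sigma$, and vanishes by \eqref{harmonicpart}. We are left with Hobson's classical formula
\[b(x, \partial_\xi) q^{-1} = (-1)^d\, d!\, q^{-d-1}\, b(x, 2\sigma\xi).\]
This is non-zero since $\sigma$ is invertible.
\end{proof}

The next lemma is the key step. It turns an identity between operators into quadratic relations between solutions.

\begin{lemma}\label{key}
Suppose that $\Sym^2 H \to R$ is injective. Let $u_0, \dotsc, u_m \in H$ be linearly independent and let $P_0, \dotsc, P_m \in \mathcal{D}$ satisfy
\[\sum_{j=0}^m P_j G u_j = 0.\]
Then each $P_j$ which has order at most one in $\partial_n$ is zero.
\end{lemma}

\begin{proof}
Transposing gives $\sum u_j G P_j^t = 0$. For a layer $\varphi \in \Lambda$, let $v_j(\varphi)$ be the class of $G P_j^t \varphi$ in $\mathcal{E}/\Lambda = R$. Since $P_j^t \varphi \in \Lambda$, we have
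\[v_j(\varphi) \in H, \qquad \sum_j u_j v_j(\varphi) = 0.\]
By injectivity, $\sum_j (u_j \otimes v_j + v_j \otimes u_j) = 0$ in $H \otimes H$. Let $V$ be the span of $u_0, \dotsc, u_m$. Projecting the second factor to $H/V$ shows that $v_j(\varphi) \in V$. Hence each map $\varphi \mapsto v_j(\varphi)$ has finite rank.

Suppose now that $P_j \neq 0$ has order at most one in $\partial_n$. Write $P_j = x_n^l (S_1 \partial_n + S_0)$, where $S_0$ and $S_1$ involve only $\partial_1, \dotsc, \partial_{n-1}$, and their restrictions $\bar{S}_0, \bar{S}_1$ to $x_n = 0$ are not both zero. For $\psi \in R'$, take $\varphi = \frac{(-1)^l}{l!} \psi\, e_{-1-l}$. Then $x_n^l \varphi = \psi e_{-1}$, so
\begin{equation}\label{layer}
P_j^t \varphi = -(\bar{S}_1^t \psi)\, e_{-2} + (\bar{S}_0^t \psi)\, e_{-1}.
\end{equation}
By Lemma \ref{ranklemma} in $n - 1 \geq 1$ variables, these layers fill an infinite dimensional space as $\psi$ varies.

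On the other hand, $\chi \mapsto G\chi \bmod \Lambda$ is injective on $R' e_{-2} \oplus R' e_{-1}$. Indeed, suppose $G\chi$ is a non-zero layer, with lowest term $\psi_k e_k$, $k \leq -1$. Then $\chi = LG\chi$ contains the non-zero term $\sigma^{nn}(x', 0) \psi_k e_{k-2}$, whose index is at most $-3$, and this is impossible. Thus $\varphi \mapsto v_j(\varphi)$ has infinite rank, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{nounstable}, we may assume there is no unstable relation at $p$. The Taylor series of $u_0 = 1, u_1, \dotsc, u_m$ are linearly independent by Aronszajn's theorem. Suppose that a non-zero polynomial $P$ in the variables \eqref{variables} vanishes on the Taylor series, and choose $P$ of least total degree. Then every partial derivative of $P$ which is a non-zero polynomial evaluates to a non-zero element of $R$. Clearly $P$ cannot depend on $x$ alone.

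If $P$ does not involve the $u_j$, it involves some component $\theta_a$. Varying only this component gives
\[\dot{P} = \sum_\alpha \frac{\partial P}{\partial (\partial^\alpha \theta_a)}\, \partial^\alpha h.\]
This operator is non-zero, so the relation is unstable, a contradiction.

In the remaining case, at least one of the operators
\[P_j = \sum_{\beta_n \leq 1} \frac{\partial P}{\partial (\partial^\beta u_j)}\, \partial^\beta \in \mathcal{D}, \qquad 1 \leq j \leq m,\]
is non-zero. Take $\eta = \theta/\tau$. The explicit dependence of $P$ on $\theta$ contributes a term $Sh$ to $\dot{P}$, with $S \in \mathcal{D}$. Put $P_0 = 2S - \sum_{j \geq 1} P_j u_j$. Since $G u_0 L = 1$, formula \eqref{variation} gives
\[\dot{P} = Sh + \frac12 \sum_{j=1}^m P_j (G u_j L - u_j) h = \frac12 \Big(\sum_{j=0}^m P_j G u_j\Big) L h\]
for $h \in x_n^N R$ with $N$ large. By Lemmas \ref{petri} and \ref{key}, the operator in brackets is non-zero. So the relation is again unstable, and this contradiction proves the theorem.
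\end{proof}

\begin{rem}
The injectivity assumption in Lemma \ref{key} is needed. For the Euclidean Laplacian one has $[G, x_i] = -2\partial_i G^2$, and therefore
\[(x_1 \partial_2 - x_2 \partial_1) G - \partial_2 G x_1 + \partial_1 G x_2 = 0.\]
This is why the quadratic relations have to be removed first.
\end{rem}

\begin{proof}[Proof of Corollary \ref{jacobian}]
In a chart, $J = \det(\partial_i u_j)_{i, j \leq m}$ is a non-zero polynomial in the variables \eqref{variables}. So it vanishes to some finite order $k$ at a given point $p$. If $k \geq 1$, there is a direction $e$ such that $|\partial_e^k J| \geq c > 0$ on a small cube around $p$ with an edge parallel to $e$.

A real function on an interval with $|f^{(k)}| \geq c$ satisfies $|\{|f| < \varepsilon\}| \leq C_k (\varepsilon/c)^{1/k}$; see \cite{CCW}. By Fubini's theorem, $|J|^{-\delta}$ is integrable on the cube for $\delta < 1/k$. If $k = 0$, then $|J|^{-1}$ is bounded near $p$. Covering $K$ by finitely many such neighbourhoods proves the estimate.

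For the last claim, the rank is at most $\min(n, d)$, and we may choose $\min(n, d)$ components which are linearly independent modulo constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{natural}]
Assume first that $1, u_1, \dotsc, u_m$ are linearly independent. In a chart, use \eqref{laplace} and its derivatives to eliminate all $\partial^\beta u_j$ with $\beta_n \geq 2$. Each component of $Q$ becomes a polynomial in the variables \eqref{variables}, divided by powers of $\det g$ and of $\det(g_{ij})_{i, j < n}$. These polynomials do not depend on the chart, the metric or the harmonic functions. If $Q$ is flat at a point, they are all zero by Theorem \ref{main}. So $Q$ vanishes for all metrics and all harmonic functions.

In general, choose a basis of the span of $1, u_1, \dotsc, u_m$ which contains $1$. Substituting for the $u_j$ makes $Q$ an expression of the same kind in the other basis elements, and the first case applies.
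\end{proof}

\section{The case of connections}

For determinants we can compute the principal symbol of the linearisation directly, so no analogue of Lemma \ref{key} is required.

\begin{proof}[Proof of Theorem \ref{connections}]
Suppose that $u_1 \wedge \dotsb \wedge u_m$ is flat at $p$. By Proposition \ref{nounstable}, it suffices to find an unstable relation.

The Taylor series of the $u_j$ are linearly independent over $\mathbb{C}$, but dependent over the fraction field $\mathbb{K}$ of $R_{\mathbb{C}}$. Passing to a minimal dependent subfamily, we may assume that they have rank $m - 1$ over $\mathbb{K}$. Since $m \leq \rank E$, we can choose $m$ rows of the matrix $(u_1, \dotsc, u_m)$ which form a square matrix $F$ of rank $m - 1$. Our relation is $P = \det F = 0$.

The adjugate $\adj F$ has rank one. Let $\rho$ be a non-zero entry of it, and let $\lambda$ and $\omega$ be the column and the row through this entry, so that $\rho \adj F = \lambda \omega$. Extend $\omega$ by zeros to a covector on the whole fibre. The kernels of $F$ and of $(u_1, \dotsc, u_m)$ over $\mathbb{K}$ are the same line, spanned by $\lambda$. Together with Jacobi's formula, this gives
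\begin{equation}\label{detvar}
\sum_j \lambda_j u_j = 0, \qquad \rho \dot{P} = \sum_j \lambda_j\, \omega(\dot{u}_j).
\end{equation}

Put $w_i = \sum_j (\partial_i \lambda_j) u_j$. If all the $w_i$ vanished, each $\partial_i \lambda$ would be proportional to $\lambda$. The ratios of the $\lambda_j$ to a non-zero one would then have zero derivatives and so lie in $\mathbb{C}$, contradicting independence over $\mathbb{C}$. Hence some $w_i$ is non-zero. Since $\omega \neq 0$ and the skew-Hermitian matrices span all matrices over $\mathbb{C}$, there is a constant skew-Hermitian $Y$ such that the series $y_i = \omega(Y w_i)$ are not all zero.

For $\zeta \in \mathbb{R}^n$, take the variation $\dot{A}_i = h \zeta_i Y$ and write $X = \sigma\zeta$. Then $\dot{u}_j = -G D_j h$, where
\[D_j h = \dot{L} u_j = (X^i \partial_i h)\, Y u_j + h\, Z u_j, \qquad Zu = X^i Y \nabla_i u + \nabla_i (X^i Y u).\]
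For scalar $a$ we have $Z(au) = aZu + 2(X^i \partial_i a) Yu$. So the first identity in \eqref{detvar} shows that $\sum_j \lambda_j D_j = -2 X^i Y w_i$, an operator of order zero. Next,
\[\sum_j \lambda_j G D_j = G \sum_j \lambda_j D_j - \sum_j [G, \lambda_j] D_j.\]
By \eqref{product}, $[G, \lambda_j]$ lies in $\Psi^{-3}$, with symbol $-2q^{-2} (\sigma\xi)^i \partial_i \lambda_j$ in that order. The first order symbol of $D_j$ is $(X \cdot \xi) Y u_j$. It follows that $\dot{P} = Th$, where $\rho T \in \Psi^{-2}$ has the following symbol of order $-2$:
\[2 q^{-2}\, (\sigma\zeta) \cdot \big( q\, y - (\sigma\xi \cdot y)\, \xi \big).\]
If this were zero for all $\zeta$, we would have $q\, y = (\sigma\xi \cdot y)\, \xi$ identically in $\xi$. Choose $i$ with $y_i \neq 0$, and let $\xi$ be the $l$-th unit vector for some $l \neq i$. The $i$-th component of the identity reads $\sigma^{ll} y_i = 0$, which is false. So $T \neq 0$ for some $\zeta$, and the relation is unstable.

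Finally, if the columns of a square matrix solution are dependent over $\mathbb{C}$, its determinant is identically zero. Otherwise it is nowhere flat, by what we have just proved.
\end{proof}

\section{The case of harmonic maps}

The target is now arbitrary, so its jets cannot be counted as parameters. However, a map of rank $r < n$ sees the target only through functions of $r$ variables, and these have few jets.

\begin{proof}[Proof of Theorem \ref{maps}]
(i) We may assume $r \geq 1$. Near $p$, write $f = \iota \circ \pi$, where $\pi$ is a submersion onto an open subset of $\mathbb{R}^r$ and $\iota$ is an embedding. Suppose that $\iota$ is not totally geodesic. After moving $p$ and translating, we have $\pi(p) = 0$ and $B(0) \neq 0$, where $B = (B_{bc})$ is some normal component of the second fundamental form of $\iota$. Let $\Gamma^a_{bc}$ be the Christoffel symbols of the induced metric. The tangential and normal parts of the harmonic map equation give
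\begin{equation}\label{tension}
\begin{aligned}
\partial_i (\sigma^{ij} \partial_j \pi^a) + \sigma^{ij}\, \Gamma^a_{bc}(\pi)\, \partial_i \pi^b \partial_j \pi^c &= 0 \qquad (1 \leq a \leq r),\\
\sigma^{ij} B_{bc}(\pi)\, \partial_i \pi^b \partial_j \pi^c &= 0.
\end{aligned}
\end{equation}

Let $W_k$ be the manifold of triples consisting of a $(k+1)$-jet of a submersion $\pi: (\mathbb{R}^n, 0) \to (\mathbb{R}^r, 0)$ and of $k$-jets at $0 \in \mathbb{R}^r$ of $\Gamma$ and $B$, symmetric in $b, c$ and with $B(0) \neq 0$. As $r < n$,
\[\dim W_k = r k^n/n! + O(k^{n-1}).\]
Let $\Phi_k$ be the map on $J^k \times W_k$ given by the $(k-1)$-jets of the $r + 1$ left hand sides of \eqref{tension}, in coordinates centred at the base point.

We claim that $\Phi_k$ is a submersion. Since $n \geq 3$, the map $g \mapsto \sigma$ is a diffeomorphism of the cone of positive matrices, and $\Phi_k$ is linear in the $k$-jet of $\sigma$. So it suffices to show that, for fixed $\pi$, $\Gamma$ and $B$, the left hand sides of \eqref{tension} can be made arbitrary germs by choosing a symmetric matrix function $\sigma$.

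These expressions transform as densities when $\sigma$ transforms as a tensor density. We may thus assume that $\pi^a = x_a$, and they become
\[\partial_i \sigma^{ia} + \sigma^{bc} \Gamma^a_{bc}, \qquad \sigma^{bc} B_{bc}.\]
The last one is prescribed by choosing the block $(\sigma^{bc})_{b, c \leq r}$, because $B(0) \neq 0$. As $n > r$, the others are then prescribed by solving for $\sigma^{na} = \sigma^{an}$ by integration in $x_n$, with the remaining entries zero. This proves the claim.

Hence $\rank d\Phi_k = (r + 1) k^n/n! + O(k^{n-1})$, which exceeds $\dim W_k + n + s$ for large $k$. By Lemma \ref{avoid}, applied for each chart and each $r$, the system \eqref{tension} has no such solution for generic $g$.

(ii) We may assume $r < n$. Decreasing $r$ if necessary, we find an open set on which the rank equals $r$. Let $U_0$ be the set of points having a neighbourhood which $f$ maps into an $r$-dimensional totally geodesic submanifold. It is open, and non-empty by (i). We show that it is closed in $U$, following Sampson's argument for totally geodesic submanifolds \cite{Sam}.

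Let $p \in \overline{U_0} \cap U$. Choose $\varepsilon > 0$ such that $B_\varepsilon(y)$ is a normal ball for all $y \in B_\varepsilon(f(p))$, and a connected open neighbourhood $U'$ of $p$ with $f(U') \subset B_{\varepsilon/2}(f(p))$. Pick $p' \in U_0 \cap U'$. Then $f(U') \subset B_\varepsilon(f(p'))$.

In suitable normal coordinates $z$ on this ball, the submanifold associated with $p'$ agrees near the centre with the disc $\Pi = \{z^a = 0 \text{ for } a > r\}$. The Christoffel symbols $\Gamma^a_{bc}$ of $N$ with $a > r \geq b, c$ vanish on $\Pi$ near the centre. By analyticity they vanish on all of $\Pi$, so $\Pi$ is totally geodesic. The harmonic map equation now shows that $f^\perp = (f^a)_{a > r}$ satisfies
\[|\Delta_g f^\perp| \leq C (|f^\perp| + |df^\perp|)\]
locally in $U'$. Since $f^\perp$ vanishes near $p'$, it vanishes on $U'$ by Aronszajn's theorem. Thus $p \in U_0$. We conclude that $U_0 = U$, and so $\rank df \leq r$ everywhere.
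\end{proof}

\appendix

\section{A transversality lemma}\label{app}

We record the elementary form of Thom's transversality theorem used above. Fix a chart, in which the coefficients are maps from an open set $\Omega \subset \mathbb{R}^n$ to an open subset of $\mathbb{R}^b$. Let $J^k$ be the manifold of their $k$-jets, including the base point.

\begin{lemma}\label{avoid}
Let $W$ be a second countable manifold, let $\Phi: J^k \times W \to \mathbb{R}^N$ be smooth and let $s \geq 0$. Denote by $Z$ the set of zeros of $\Phi$ at which $\rank d\Phi > \dim W + n + s$. Then for a residual set of smooth families $(\theta_t)_{t \in [0,1]^s}$ we have $(j^k\theta_t(p), w) \notin Z$ for all $t$, all $p \in \Omega$ and all $w \in W$.
\end{lemma}

\begin{proof}
Near a point of $Z$, choose $\dim W + n + s + 1$ components of $\Phi$ with independent differentials. Their zero set is a submanifold $\Sigma$ of dimension $\dim J^k - n - s - 1$, which contains $Z$ near that point. So $Z$ is covered by countably many compact sets $C$, each contained in such a $\Sigma$.

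Let $\mathrm{pr}$ be the projection to $J^k$. The families whose $k$-jets avoid the compact set $\mathrm{pr}(C)$ form an open set, and it remains to show that this set is dense.

Fix a family $\theta_t$, and let $\mathcal{P}$ be the space of $\mathbb{R}^b$-valued polynomials of degree at most $k$, so that $\dim \mathcal{P} = \dim J^k - n$. To $(z, t) \in \Sigma \times [0,1]^s$, where $z$ has base point $p$, assign the element of $\mathcal{P}$ whose $k$-jet at $p$ is $\mathrm{pr}(z) - j^k\theta_t(p)$. This map is smooth and its domain has dimension $\dim \mathcal{P} - 1$. Its image therefore has measure zero.

Choose $\chi \in C_0^\infty(\Omega)$ equal to $1$ near the base points of $C$, and an arbitrarily small $\psi \in \mathcal{P}$ outside this image. Then $\theta_t + \chi\psi$ is a family of coefficients on $M$ whose $k$-jets avoid $\mathrm{pr}(C)$.
\end{proof}

\begin{thebibliography}{99}

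\bibitem{AN} G. Alessandrini, V. Nesi, \emph{Quantitative estimates on Jacobians for hybrid inverse problems}, arXiv:1501.03005.

\bibitem{Aro} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) {\bf 36} (1957), 235--249.

\bibitem{CCW} A. Carbery, M. Christ, J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. {\bf 12} (1999), 981--1015.

\bibitem{Cek} M. Ceki\'c, \emph{Harmonic determinants and unique continuation}, arXiv:1803.09182.

\bibitem{DW} A. Doan, T. Walpuski, \emph{Equivariant Brill--Noether theory for elliptic operators and super-rigidity of $J$-holomorphic maps}, arXiv:2006.01352.

\bibitem{GK} J. Greilhuber, W. Kepplinger, \emph{On Arnold's transversality conjecture for the Laplace--Beltrami operator}, arXiv:2312.16939.

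\bibitem{JK} Z. Jin, J. L. Kazdan, \emph{On the rank of harmonic maps}, Math. Z. {\bf 207} (1991), 535--537.

\bibitem{Kaz} J. L. Kazdan, \emph{Unique continuation in geometry}, Comm. Pure Appl. Math. {\bf 41} (1988), 667--681.

\bibitem{LeG} O. Le Gal, \emph{A generic condition implying o-minimality for restricted $C^\infty$-functions}, Ann. Fac. Sci. Toulouse Math. (6) {\bf 19} (2010), 479--492.

\bibitem{Sam} J. H. Sampson, \emph{Some properties and applications of harmonic mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 11} (1978), 211--228.

\bibitem{Sch} P. Schapira, Microdifferential systems in the complex domain, \emph{Grundlehren Math. Wiss.} {\bf 269}, Springer-Verlag, Berlin, 1985.

\bibitem{Wen} C. Wendl, \emph{Transversality and super-rigidity for multiply covered holomorphic curves}, Ann. of Math. (2) {\bf 198} (2023), 93--230.

\end{thebibliography}

\end{document}
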